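\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Huge Goldfishing without an ansatz}

\bigskip\bigskip

\textit{Abstract}
\end{center}

A short proof is given of the theorem of Calogero and Langmann that solves a
many-body problem of goldfish type by the eigenvalues of a matrix obeying
$\ddot U=2\,U\,(U^{2}-a^{2})$. The matrix $B=\dot U+U^{2}-a^{2}$ satisfies
$\dot B=UB+BU$, so it stays \textit{dyadic} if it starts dyadic. The equations
of motion are then read off from the characteristic polynomial of $U$. No
\textit{ansatz} is made and no consistency conditions have to be checked. The
same argument covers the version with a general quadratic polynomial and the
\textit{isochronous} variant.

\bigskip

\section*{I. Introduction}

The coordinates of several \textit{solvable} many-body problems are the
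eigenvalues of a matrix that evolves in a simpler way, an idea going back to
Olshanetsky and Perelomov \cite{OP}. Calogero and Langmann \cite{CL} used it to
add a cubic one-body force to the goldfish model of \cite{C1978}. Their main
result, Proposition 2.3 of \cite{CL}, reduces the new model to the matrix
equation $\ddot U=2\,U\,(U^{2}-a^{2})$, which Inozemtsev had integrated in terms
of sigma functions \cite{Ino}.

Two proofs appear in \cite{CL}. The \textit{direct} one follows in time the
matrix $R$ that diagonalizes $U$, and obtains $N(N-1)$ nonlinear ODEs for the
off-diagonal elements of $R^{-1}\dot R$. A square-root \textit{ansatz} must then
be shown to satisfy these ODEs by virtue of the equations of motion, a
calculation left to the reader. The \textit{gauge theory} proof imposes the
constraint that a certain matrix $B$ be dyadic, and outlines the check of its
consistency in the gauge where $U$ is diagonal. This leads to the same
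off-diagonal equations, and from them to a functional equation. We know of no
other proof, and the ansatz technique remained in use for related models (see,
for instance, \cite{C2012}).

The observation made here is that the constraint should be examined
\textit{before} diagonalizing. The matrix $B$ then obeys a homogeneous
\textit{linear} equation which visibly preserves the constraint. The
off-diagonal equations, which carry the difficulty in both earlier proofs, are
never needed.

The ingredients have the following origins. The matrix $B$ and the dyadic
constraint come from \cite{CL}. Formulas (\ref{Had}) below are the classical
Hadamard formulas of eigenvalue perturbation theory \cite{Kato}; we rederive
them. For the original goldfish model, where $U$ moves freely and $B=\dot U$ is
constant, the role of a rank-one velocity is well known: see Arnlind, Bordemann,
Hoppe and Lee \cite{ABHL}, and Dubach and Erd\H{o}s \cite{DE}. Finally, the
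first-order system for $U$ and $B$ is an autonomous analogue of the Hamiltonian
form of the matrix Painlev\'e II equation \cite{Kaw}. Our contribution is to use
that system to propagate the constraint.

The results are stated in Section II. Section III contains their entire proof,
which uses only linear algebra and the existence and uniqueness theorem for
ODEs. Section IV reports some by-products, and Section V comments on further
uses of the argument.

\bigskip

\section*{II. Main results}

It costs nothing to work with an arbitrary polynomial of degree at most two,
\begin{equation}
f(x)=\alpha+\beta\,x+\gamma\,x^{2}~.
\end{equation}
The $N$-body problem is
\begin{equation}
\ddot z_{n}=f(z_{n})\,f'(z_{n})+2\sum_{m=1,m\neq n}^{N}
\frac{b_{n}\,b_{m}}{z_{n}-z_{m}}~,\qquad b_{n}=\dot z_{n}+f(z_{n})~,
\label{Gold}
\end{equation}
and the associated $N\times N$ matrix equation is
\begin{equation}
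\ddot U=f(U)\,f'(U)~.  \label{EqU}
\end{equation}
The main model of \cite{CL} is the case $f(x)=x^{2}-a^{2}$, for which
$f(x)f'(x)=2\,x\,(x^{2}-a^{2})$.

\textit{Notation}: the time $t$ is real, and all other quantities are complex.
Dots stand for $d/dt$, and $f'$ is the derivative of $f$. A scalar added to a
matrix means that multiple of the identity. A matrix is \textit{dyadic} if it
equals $u\,v^{T}$ for two column vectors $u,v$, that is, if its rank is at most
one. A solution of (\ref{Gold}) is understood to have pairwise distinct
coordinates.

\medskip

\textbf{Proposition 2.1} (Calogero and Langmann). \textit{Let $z_{1}(t),\dots
,z_{N}(t)$ solve (\ref{Gold}) on an open interval $I$ containing $0$. Let $U(t)$
be the solution of (\ref{EqU}) with}
\begin{subequations}
\label{Init}
\begin{align}
U_{nm}(0)&=\delta_{nm}\,z_{n}(0)~,\\
\dot U_{nm}(0)&=-\delta_{nm}\,f(z_{n}(0))+[b_{n}(0)]^{1/2}\,[b_{m}(0)]^{1/2}~,
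\end{align}
\end{subequations}
\textit{where one square root of each $b_{n}(0)$ is fixed arbitrarily. Then
$U(t)$ exists throughout $I$, and its eigenvalues are $z_{1}(t),\dots,z_{N}(t)$.}
$\boxdot$

\medskip

\textit{Remark 2.2}. For $f(x)=x^{2}-a^{2}$ this is Proposition 2.3 of
\cite{CL}. For general $f$ it is the solution formula in Proposition 3.2 of
\cite{CL}. (In the arXiv version the factor $2$ before the sum is missing from
that statement, but present in its proof.) No genericity is assumed; in
particular some $b_{n}(0)$ may vanish. We have also made explicit that $U$
cannot blow up while the particle motion is regular. $\boxdot$

\medskip

The mechanism behind Proposition 2.1 is the following

\medskip

\textbf{Proposition 2.3}. \textit{Let $U(t)$ solve (\ref{EqU}) on an interval,
and suppose that}
\begin{equation}
B=\dot U+f(U)  \label{B}
\end{equation}
\textit{is dyadic at one instant. Then $B$ is dyadic at all times, and the
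eigenvalues of $U$ satisfy (\ref{Gold}) wherever they are distinct.} $\boxdot$

\bigskip

\section*{III. Proofs}

Subsections A and B prove Proposition 2.3, and Subsection C deduces
Proposition 2.1.

\subsection*{A. The matrix $B$ stays dyadic}

Set $A=\frac12 f'(U)=\frac12\beta+\gamma\,U$. The definition of $f$ and equation
(\ref{EqU}) give, respectively,
\[
\frac{d}{dt}f(U)=A\,\dot U+\dot U A~,\qquad \ddot U=A\,f(U)+f(U)\,A~.
\]
Adding these, we get
\begin{equation}
\dot B=A\,B+B\,A~.  \label{Key}
\end{equation}
Write $B=u\,v^{T}$ at the instant when $B$ is known to be dyadic, and continue
$u$ and $v$ to the whole interval by the linear equations
\begin{equation}
\dot u=A\,u~,\qquad \dot v^{T}=v^{T}A~.  \label{uv}
\end{equation}
Then $u\,v^{T}$ also solves (\ref{Key}). By uniqueness $B=u\,v^{T}$ at all times.

\subsection*{B. The motion of the eigenvalues}

Where the eigenvalues $z_{n}$ of $U$ are distinct they are smooth functions of
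$t$, being simple roots of the characteristic polynomial. Let $G=(x-U)^{-1}$, so
that $\dot G=G\,\dot U G$. Take the logarithmic time derivative of
$\prod_{n}(x-z_{n})=\det(x-U)$, and then differentiate once more:
\begin{align*}
\sum_{n=1}^{N}\frac{\dot z_{n}}{x-z_{n}}&=\tr(G\,\dot U)~,\\
\sum_{n=1}^{N}\left[\frac{\ddot z_{n}}{x-z_{n}}
+\frac{\dot z_{n}^{2}}{(x-z_{n})^{2}}\right]
&=\tr(G\,\ddot U)+\tr(G\,\dot U G\,\dot U)~.
\end{align*}
Now \textit{fix} $t$ and evaluate the traces in a basis of eigenvectors of
$U(t)$, where $G_{nm}=\delta_{nm}/(x-z_{n})$. The residues at $x=z_{n}$ are
\begin{equation}
\dot z_{n}=\dot U_{nn}~,\qquad
\ddot z_{n}=\ddot U_{nn}+2\sum_{m=1,m\neq n}^{N}
\frac{\dot U_{nm}\,\dot U_{mn}}{z_{n}-z_{m}}~.  \label{Had}
\end{equation}
In this basis $f(U)$ is diagonal, and $\dot U=u\,v^{T}-f(U)$. The first formula
therefore says that $b_{n}=u_{n}v_{n}$, whence
\[
\dot U_{nm}\,\dot U_{mn}=(u_{n}v_{m})\,(u_{m}v_{n})=b_{n}\,b_{m}~,\qquad n\neq m~.
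\]
Since $\ddot U_{nn}=f(z_{n})f'(z_{n})$ by (\ref{EqU}), the second formula is
(\ref{Gold}). This proves Proposition 2.3.

\subsection*{C. The initial-value problem}

The data (\ref{Init}) make $B(0)$ dyadic. They also give the eigenvalues of $U$
the initial positions $z_{n}(0)$ and, by (\ref{Had}), the initial velocities
$\dot z_{n}(0)$. By Proposition 2.3 and uniqueness for (\ref{Gold}), the
eigenvalues coincide with the particle coordinates near $t=0$, and for as long as
$U$ exists within $I$. Indeed, by continuity the eigenvalues cannot merge while
the particles are apart.

It remains to exclude that $U$ blows up at some $T\in I$. Between $0$ and $T$ the
numbers $z_{n}$ and $b_{n}=u_{n}v_{n}$ are bounded. Rescaling the $n$-th
eigenvector replaces $(u_{n},v_{n})$ by $(u_{n}/c,\,c\,v_{n})$, so at each time
we can bring this pair to $(1,b_{n})$, $(0,1)$ or $(0,0)$. Thus $U(t)$ and
$\dot U(t)$ are simultaneously similar to a pair of matrices in a bounded set
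independent of $t$. Solutions of (\ref{EqU}) starting in a bounded set exist for
a common time $\varepsilon>0$, and a constant similarity maps solutions to
solutions. Taking $t$ within $\varepsilon$ of $T$, we continue $U$ past $T$. This
proves Proposition 2.1.

\bigskip

\section*{IV. By-products}

Nothing in this section is needed for the proofs above.

\subsection*{A. The gauge theory formulation}

The gauge theory equations of \cite{CL} are
\[
\dot U+[M,U]=W~,\qquad \dot W+[M,W]=f(U)\,f'(U)~,
\]
with the constraint that $W+f(U)$ be dyadic. Let $R$ solve $\dot R=-MR$ with
$R(0)=1$. Then $R^{-1}UR$ solves (\ref{EqU}), and its matrix (\ref{B}) is
$R^{-1}[W+f(U)]R$. Conjugation changes neither rank nor spectrum. Hence
Proposition 2.3 shows that, for any $M(t)$, the constraint is preserved and
distinct eigenvalues of $U$ obey (\ref{Gold}). These are the remaining assertions
of Proposition 3.2 of \cite{CL}.

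\subsection*{B. The isochronous variant}

Add a term $\lambda B$, with $\lambda$ constant, to the right-hand side of
(\ref{EqU}). Then (\ref{Key}) holds with $A=\frac12[f'(U)+\lambda]$, and
$\ddot U_{nn}$ gains the term $\lambda\,b_{n}$. The rest of Section III is
unaffected, so both propositions hold with $\lambda\,b_{n}$ added to the
right-hand side of (\ref{Gold}). The choice $f(x)=x^{2}-i\,x$, $\lambda=3\,i$
gives
\begin{align*}
\ddot U&=3\,i\,\dot U+2\,U\,(1+U^{2})~,\\
\ddot z_{n}&=3\,i\,\dot z_{n}+2\,z_{n}\,(1+z_{n}^{2})
+2\sum_{m=1,m\neq n}^{N}\frac{b_{n}\,b_{m}}{z_{n}-z_{m}}~,
\end{align*}
with $b_{n}=\dot z_{n}-i\,z_{n}+z_{n}^{2}$. This yields Proposition 2.4 of
\cite{CL} without a passage to complex time. The initial data are (\ref{Init});
the arXiv version of \cite{CL} omits the term $i\,\delta_{nm}\,z_{n}(0)$ from
$\dot U_{nm}(0)$.

\subsection*{C. Reduction to a single elliptic function}

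Let $f(x)=x^{2}-a^{2}$, so that $A=U$ and $\dot U+U^{2}=u\,v^{T}+a^{2}$. Put
$\sigma=v^{T}u=\sum_{n}b_{n}$. Differentiating (\ref{uv}) gives
\begin{equation}
\ddot u=(\sigma+a^{2})\,u~,\qquad \ddot v=(\sigma+a^{2})\,v~.  \label{Lame}
\end{equation}
It follows that $E=\dot v^{T}\dot u-\frac12\sigma^{2}-a^{2}\sigma$ is constant,
and that
\[
\ddot\sigma=3\,\sigma^{2}+4\,a^{2}\sigma+2\,E~.
\]
Hence $P=\frac12\sigma+\frac13a^{2}$ satisfies $\ddot P=6P^{2}+E-\frac23a^{4}$.
So $P$ is a translate of a (possibly degenerate) Weierstrass function, and
(\ref{Lame}) is the Lam\'e equation $\ddot u=(2P+\frac13a^{2})\,u$. Finally, if
$\dot X=UX$ and $X(0)=1$, then
\[
\ddot X=(u\,v^{T}+a^{2})\,X~,\qquad U=\dot X\,X^{-1}~.
\]
For the dyadic data relevant to the goldfish problem, the integration of
(\ref{EqU}) thus requires one Weierstrass function and otherwise only
\textit{linear} ODEs.

\bigskip

\section*{V. Outlook}

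The argument of Subsection III.A applies to every system
\[
\dot U=B-f(U)~,\qquad \dot B=g(U)\,B+B\,h(U)
\]
with polynomials $f,g,h$ of any degree: a dyadic $B$ stays dyadic. The
calculation of Subsection III.B then closes on the eigenvalues. Within this class
no search for an ansatz is necessary, and the question that remains is which of
the matrix systems are \textit{solvable}. We have not addressed the
\textit{Diophantine} conjectures of \cite{CL}.

\end{document}
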